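\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}

\newcommand{\K}{\Bbbk}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\RHom}{\mathsf{RHom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\Inn}{\mathsf{Inn}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lt}{\otimes^{\mathbf L}}

\title[Hochschild cohomology of cluster-tilted algebras]{The Hochschild cohomology groups of a cluster-tilted algebra}
\author{Claude}
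\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be the relation extension of a tilted algebra $C$ by $E=\Ext^2_C(DC,C)$. We prove that the bimodule $E$ is a direct sum of pairwise orthogonal bricks, as conjectured by Assem, Bustamante, Igusa and Schiffler, and that $\HH^1(B)\simeq\HH^1(C)\times\K^n$ as Lie algebras, where $n$ is the number of these bricks. We also determine all the other Hochschild cohomology groups of $B$. From degree two on, they depend only on an acyclic quiver attached to $\End_C(E)$. In characteristic zero we give closed formulas for their dimensions.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Assem, Br\"ustle and Schiffler \cite{ABS}, the cluster-tilted algebras over an algebraically closed field $\K$ are the trivial extensions $B=C\ltimes E$, where $C$ is tilted and $E=\Ext^2_C(DC,C)$. One may therefore hope to compute the Hochschild cohomology of $B$ from $C$ and $E$. In degree one, this was done in \cite{AR} for schurian $B$, and in \cite{ARS} when $B$ is tame or $C$ is constricted. Assem, Bustamante, Igusa and Schiffler \cite{ABIS} obtained, for every tilted algebra $C$, an exact sequence
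\begin{equation}\label{eq:ABIS}
0\longrightarrow \HH^1(B,E)\longrightarrow \HH^1(B)\stackrel{\varphi}{\longrightarrow}\HH^1(C)\longrightarrow 0 .
\end{equation}
They showed that its left term contains $\End_{C^e}(E)$, and conjectured that the indecomposable summands of the bimodule $E$ are pairwise orthogonal bricks \cite[4.6]{ABIS}.

The sequence \eqref{eq:ABIS} was later extended to other relation extensions \cite{AGST} and to partial ones \cite{AGS}. Its left term is isomorphic to $\HH^1(C,E)\oplus\End_{C^e}(E)$, see \cite{ARS,AGST}. To our knowledge, these two summands have been computed, and the conjecture verified, only in the cases listed above and for cyclically oriented $B$ \cite{ABTV}. The higher cohomology groups were computed by Ladkani \cite{La} in finite representation type, and are also known in type $\widetilde{\mathbb A}$, see for instance \cite{Gu}.

Here we treat all cluster-tilted algebras and all degrees. Let $A=\End_C(E)$ be the endomorphism algebra of $E$ as a \emph{right} module. It is derived equivalent to the path algebra of a finite acyclic quiver $\Delta$, which may be disconnected or empty (Lemma \ref{lem:rigid}). Let $n$ be the number of connected components of $\Delta$.

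\begin{ThmA}
Let $C$ be a connected tilted algebra and $B=C\ltimes E$ its relation extension. Then $\HH^1(C,E)=0$, and the bimodule $E$ is the direct sum of $n$ pairwise orthogonal bricks. Moreover, $\HH^1(B,E)\simeq\K^n$ and there is an isomorphism of Lie algebras
$$\HH^1(B)\simeq\HH^1(C)\times\K^n,$$
where $\K^n$ is abelian and $\varphi$ corresponds to the first projection.
\end{ThmA}

For the other degrees, let $G=(\dim e_xCe_y)_{x,y}$ be the Cartan matrix of $C$. Let $M_\Delta$ be the symmetric matrix with diagonal entries $2$ whose $(x,y)$-entry, for $x\ne y$, is minus the number of arrows joining $x$ and $y$ in $\Delta$. Let $\Pi$ be the derived preprojective algebra of $\Delta$, graded by the weight $q$ recalled in section \ref{sec:homology}.

\begin{ThmB}
With the same hypotheses, and in any characteristic:
\begin{enumerate}[$a)$]
\item $\dim\HH^0(B)=1+\sum_{x,y}(G^{-1})_{xy}\dim e_xEe_y$.
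\item $\HH^2(B)\simeq\HH^1(\K\Delta)$.
\item The dimensions of $\HH^3(B)$ and $\HH^4(B)$ both equal the corank over $\K$ of $M_\Delta$. This is also the corank over $\K$ of the Cartan matrix of $B$.
\item For $j\geqslant5$, we have $\HH^j(B)\simeq\bigoplus_{q\geqslant1}D\HH_{j-3-2q}(\Pi)_q$.
\end{enumerate}
\end{ThmB}

In characteristic zero, Theorem \ref{thm:series} turns $d)$ into a closed formula involving only the Coxeter transformation of $\Delta$. In positive characteristic we do not go beyond $d)$; see \cite{Sc} for the torsion phenomena that occur there. Nor do we determine the cup product, or the bracket outside degree one. Every acyclic quiver occurs as $\Delta$. In particular $\HH^2(B)$ may be nonzero, which never happens in finite type \cite{La}.

The main observation is that the left action of $C$ on $E$ is a homological epimorphism $C\to A$, in the sense of \cite{GL}, which transforms $E$ into a shift of the inverse dualising complex of $A$. It starts from the rigidity of $E_C$, proved by Schiffler and Serhiyenko \cite{SS}. It is related to work of Minamoto and Yamaura \cite{MY}, who describe the graded singularity category of a Gorenstein trivial extension as the thick subcategory generated by a tensor power of the bimodule. To pass from homology to cohomology, we use the Calabi-Yau completions of Keller \cite{Ke}, in the spirit of \cite{KR,AO}.

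After the preliminaries of section 1, we study $A$ and prove the conjecture in section 2. Section 3 deals with degrees zero and one. We compute the Hochschild homology of $B$ in section 4 and deduce the higher cohomology in section 5. Section 6 contains the dimension formulas, and section 7 gives examples.

\section{Preliminaries}

\subsection{Notation}
The field $\K$ is algebraically closed, $D=\Hom_\K(-,\K)$ and $\otimes=\otimes_\K$. Modules are right modules. Morphisms between complexes are taken in the derived category, and $\Ho_i=\Ho^{-i}$. A module is a \emph{brick} if its endomorphism algebra is $\K$, and two modules are \emph{orthogonal} if there is no nonzero morphism between them in either direction. For an algebra $R$ with enveloping algebra $R^e$ and a complex of bimodules $M$, we put
$$\HH^i(R,M)=\Ho^i\RHom_{R^e}(R,M),\qquad \HH_i(R,M)=\Ho_i(R\Lt_{R^e}M),$$
omitting $M$ when $M=R$. The same notation is used for dg algebras. If $R$ is finite dimensional, then its projective dimension over $R^e$ equals its global dimension \cite{Ha2}.

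\subsection{The inverse dualising complex}\label{ss:theta}
Let $R$ be finite dimensional and $M^\vee=\RHom_{R^e}(M,R^e)$. The map $u\otimes v\mapsto(\psi\mapsto\psi(u)v)$ identifies $R\otimes R$ with $\Hom_\K(DR,R)$. By adjunction, we obtain a natural isomorphism of complexes of bimodules
\begin{equation}\label{eq:dual}
M^\vee\simeq\RHom_R(DR\Lt_RM,R).
\end{equation}
In particular, $\Theta_R=R^\vee$ is isomorphic to $\RHom_R(DR,R)$.

Assume that $R$ has finite global dimension. Then $\Theta_R$ is inverse to $DR$ for $\Lt_R$, and $-\Lt_R\Theta_R[1]$ is the inverse Auslander-Reiten translation $\tau^{-1}$ of $\mathcal D^b(\mathsf{mod}\,R)$. Also, $\RHom_{R^e}(R,M)\simeq\Theta_R\Lt_{R^e}M$. If $R'$ is derived equivalent to $R$, there is a two-sided tilting complex $L$, and $L^{-1}\Lt_R-\Lt_RL$ is an equivalence between the derived categories of bimodules. It sends $R$ to $R'$ and $DR$ to $DR'$, see \cite{Ri}, hence $\Theta_R$ to $\Theta_{R'}$.

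\subsection{Cluster-tilted algebras}\label{ss:ct}
Throughout, $C=\End_H(T)$, where $H$ is a connected hereditary algebra and $T$ a basic tilting module. Thus $C$ has global dimension at most two and its quiver has no oriented cycles. We denote by $e_x$ the idempotents of its vertices. The complex $X=\Theta_C[2]$ has cohomology in degrees $-2,-1,0$, and $\Ho^0X=E$. Setting $K=\tau_{\leqslant-1}X$, we have a triangle of complexes of bimodules
\begin{equation}\label{eq:K}
K\longrightarrow X\longrightarrow E\longrightarrow K[1].
\end{equation}
Since $\tau^{-2}T$ is a sum of nonnegative shifts of $H$-modules, we have
$$E\otimes_CE=\Ho^0(X\Lt_CX)\simeq\Hom(T,\tau^{-2}T[2])=0.$$
Thus $B=C\ltimes E$ is also the tensor algebra of $E$ over $C$. We grade $B$ by giving \emph{weight} $0$ to $C$ and weight $1$ to $E$. By \cite{KR}, the injective $B$-modules have projective dimension at most one, and dually. Hence the bimodule $DB$ is a two-sided tilting complex.

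\section{The endomorphism algebra of $E$}

Recall that $A=\End_C(E)$. The left action of $C$ on $E$ is a morphism of algebras $\lambda\colon C\to A$, and $E$ is an $A$-$C$-bimodule. The vanishing of $\Ext^1_C(E,C\oplus E)$ in the next lemma is due to \cite{SS}.

\begin{lem}\label{lem:rigid}
\begin{enumerate}[$a)$]
\item We have $\Hom_C(E,C)=0=\Ext^1_C(E,C)$.
\item The morphism $X\to E$ induces an isomorphism $A\simeq\RHom_C(X,E)$.
\item We have $\Ext^i_C(E,E)=0$ for $i>0$, and $A$ is derived equivalent to $\K\Delta$ for a finite acyclic quiver $\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
If $Y$ is a module, then $\Hom(K,Y[i])=0$ for $i\leqslant0$. By \eqref{eq:K}, the map $\Ext^i_C(E,Y)\to\Hom(X,Y[i])$ is then bijective for $i=0$ and injective for $i=1$. Since $\RHom_C(X,C)\simeq DC[-2]$, taking $Y=C$ gives $a)$. Next,
$$\Hom(X,E[i])\simeq\Ho^{i-2}(E\Lt_CDC)=\Tor^C_{2-i}(E,DC)\simeq D\Ext^{2-i}_C(E,C).$$
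This vanishes for $i\ne0$, by $a)$ and the bound on the global dimension. Taking $Y=E$ gives $b)$ and $\Ext^1_C(E,E)=0$.

The equivalence $F=\RHom_H(T,-)$ sends $\tau^{-1}T[1]$ to $X$. Write $\tau^{-1}T=M\oplus M'[1]$ with $M,M'$ modules. Then $E\simeq\Ext^1_H(T,M)$ as a right $C$-module. Let $Y$ be the quotient of $M$ by the trace of $T$. Tilting theory gives $\Hom_H(T,Y)=0$ and $\Ext^1_H(T,M)\simeq\Ext^1_H(T,Y)$, so $E\simeq F(Y[1])$. Therefore $\Ext^i_C(E,E)\simeq\Ext^i_H(Y,Y)$ vanishes for $i\geqslant2$ as well, and $A\simeq\End_H(Y)$ with $\Ext^1_H(Y,Y)=0$. The endomorphism algebra of a module without self-extensions over a hereditary algebra is Morita equivalent to a product of tilted algebras \cite[III.6.5]{Ha1}. This proves $c)$.
\end{proof}

\begin{prop}\label{prop:epi}
\begin{enumerate}[$a)$]
\item $A\Lt_CX\simeq E$ as complexes of $A$-$C$-bimodules.
\item Left multiplication $A\to\RHom_C(A,A)$ and multiplication $A\Lt_CA\to A$ are isomorphisms.
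\item $E\Lt_CA\simeq\Theta_A[2]$ as complexes of $A$-$A$-bimodules.
\end{enumerate}
\end{prop}

\begin{proof}
The isomorphism of Lemma \ref{lem:rigid}\,$b)$ is one of complexes of $A$-$C$-bimodules, because $X\to E$ is a morphism of complexes of bimodules. Since $X$ is invertible, the evaluation $\RHom_C(X,E)\Lt_CX\to E$ is an isomorphism. This gives $a)$.

As $-\Lt_CX$ is an equivalence, $a)$ implies $\Ext^i_C(A,A)\simeq\Ext^i_C(E,E)$. This space is zero for $i>0$, and has the dimension of $A$ for $i=0$. Left multiplication $A\to\End_C(A)$ is injective, so the first morphism in $b)$ is an isomorphism. It is obtained by applying $\RHom_A(-,A)$ to the second. The cone of the second is a perfect complex of $A$-modules, because $A_C$ is perfect. Since its dual is zero, it is zero.

Finally, $b)$ says that $A\simeq C\Lt_{C^e}A^e$. As $C$ is perfect over $C^e$, we get
$$\Theta_A\simeq\RHom_{C^e}(C,A^e)\simeq A\Lt_C\Theta_C\Lt_CA,$$
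and $c)$ follows from $a)$.
\end{proof}

We can now prove the conjecture of \cite{ABIS}.

\begin{thm}\label{thm:bricks}
The algebra $\End_{C^e}(E)$ is the centre of $A$, and is isomorphic to $\K^n$. Consequently, $E$ is the direct sum of $n$ pairwise orthogonal bricks as a bimodule.
\end{thm}

\begin{proof}
By definition, $\End_{C^e}(E)$ is the centraliser of $\lambda(C)$ in $A$. If $u$ lies in this centraliser, then $a\mapsto au$ is an endomorphism of the right $C$-module $A$. By Proposition \ref{prop:epi}\,$b)$, it is left multiplication by its value at $1$, which is $u$. Thus $u$ is central. The centre is a derived invariant, and that of $\K\Delta$ is $\K^n$. The $n$ primitive idempotents of $\End_{C^e}(E)$ give the required decomposition.
\end{proof}

The next corollary will allow us to replace $C$ by $\K\Delta$.

\begin{cor}\label{cor:factor}
There exist bounded complexes $L$ and $L'$ of finitely generated projective $C$-$\K\Delta$-bimodules and $\K\Delta$-$C$-bimodules, respectively, such that
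$$L\otimes_{\K\Delta}L'\simeq E\qquad\text{and}\qquad L'\otimes_CL\simeq\Theta_{\K\Delta}[2]$$
in the derived categories of bimodules.
\end{cor}

\begin{proof}
Let $L_0$ be a two-sided tilting complex of $A$-$\K\Delta$-bimodules. Take for $L$ a projective resolution of $L_0$, with $C$ acting through $\lambda$, and for $L'$ one of $L_0^{-1}\Lt_AE$. The first isomorphism is clear. For the second, Proposition \ref{prop:epi}\,$c)$ and \ref{ss:theta} give
$$L'\otimes_CL\simeq L_0^{-1}\Lt_A(E\Lt_CA)\Lt_AL_0\simeq\Theta_{\K\Delta}[2].\qedhere$$
\end{proof}

\section{The groups $\HH^0(B)$ and $\HH^1(B)$}

\begin{lem}\label{lem:vanish}
We have $\HH^i(C,E)=0$ for all $i\geqslant1$.
\end{lem}

\begin{proof}
By \ref{ss:theta}, $\HH^i(C,X)\simeq\HH^{i+2}(H,\Theta_H)$. This vanishes for $i\geqslant1$, because $\Theta_H$ has no cohomology above degree $1$ and $H$ has projective dimension at most one over $H^e$. Similarly, $\HH^{i+1}(C,K)=0$ for $i\geqslant1$, because $K$ has no cohomology above degree $-1$ and $C$ has projective dimension at most two over $C^e$. Now apply $\RHom_{C^e}(C,-)$ to \eqref{eq:K}.
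\end{proof}

\begin{proof}[Proof of Theorem B\,$a)$]
The centre of $C$ is $\K$ and $E^2=0$, so $\HH^0(B)=\K\oplus\HH^0(C,E)$. By Lemma \ref{lem:vanish}, $\dim\HH^0(C,E)$ is the Euler characteristic of $\RHom_{C^e}(C,E)$. Let $\mu_{xy}$ be the alternating sum of the multiplicities of $Ce_x\otimes e_yC$ in a finite projective bimodule resolution of $C$. The Euler characteristic is then $\sum\mu_{xy}\dim e_xEe_y$. Counting dimensions in the resolution gives $G\mu G=G$, so $\mu=G^{-1}$.
\end{proof}

Derivations of $C$ are known to extend to $B$ \cite{ABIS,AGST}. We need an extension compatible with brackets.

\begin{lem}\label{lem:lift}
There is a morphism of Lie algebras $\sigma\colon\Der\,C\to\Der\,B$ such that $\sigma(\delta)$ preserves the weight and restricts to $\delta$ on $C$, and $\sigma(\ad_Cc)=\ad_Bc$ for all $c\in C$.
\end{lem}

\begin{proof}
The bimodule $E$ is the second cohomology of the Hochschild complex $\Hom_\K(C^{\otimes\bullet},C\otimes C)$. The differential uses the outer bimodule structure of $C\otimes C$, and $C$ acts through the inner structure $a*(u\otimes v)*b=ub\otimes av$. For a derivation $\delta$, put
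$$(\mathcal L_\delta f)(c_1,\dots,c_p)=(\delta\otimes1+1\otimes\delta)f(c_1,\dots,c_p)-\sum_if(c_1,\dots,\delta c_i,\dots,c_p).$$
This is a chain map, $[\mathcal L_\delta,\mathcal L_{\delta'}]=\mathcal L_{[\delta,\delta']}$, and
$$\mathcal L_\delta(a*f*b)=\delta(a)*f*b+a*\mathcal L_\delta f*b+a*f*\delta(b).$$
So $\sigma(\delta)=\delta\oplus\Ho^2(\mathcal L_\delta)$ is a derivation of $B$, and $\sigma$ preserves brackets.

If $\delta=\ad c$, then $\delta\otimes1+1\otimes\delta$ is the sum of the commutators with $c$ for the inner and for the outer structure. Hence $\mathcal L_\delta$ is the sum of $f\mapsto c*f-f*c$ and of the usual action of $\ad c$ on the Hochschild complex. The latter is null-homotopic, by the homotopy which inserts $c$ in all positions with alternating signs. Thus $\sigma(\ad_Cc)=\ad_Bc$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first two assertions are Lemma \ref{lem:vanish} and Theorem \ref{thm:bricks}. Let $Z=\End_{C^e}(E)$. Extension by zero on $C$ identifies $Z$ with the space of weight-preserving derivations of $B$ which vanish on $C$.

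A derivation of $B$ is a sum $d_{-1}+d_0+d_1$ of derivations, where $d_i$ raises the weight by $i$. The derivation $d_{-1}$ vanishes on $C$, so it restricts to a bimodule morphism $E\to C$. It is zero by Lemma \ref{lem:rigid}\,$a)$. By Lemma \ref{lem:vanish}, $d_1$ agrees on $C$ with $\ad x$ for some $x\in E$. Both vanish on $E$, so $d_1=\ad x$. Finally, $d_0-\sigma(d_0|_C)\in Z$. Together with Lemma \ref{lem:lift}, this gives
$$\Der\,B=\sigma(\Der\,C)\oplus Z\oplus\ad E,\qquad \Inn\,B=\sigma(\Inn\,C)\oplus\ad E.$$
Hence $\HH^1(B)=\HH^1(C)\oplus Z$. The map $\varphi$ restricts a derivation to $C$ and projects its values to $C$, so it is the first projection. By \eqref{eq:ABIS}, $\HH^1(B,E)\simeq Z$.

The bracket vanishes on $Z$, because $Z\simeq\K^n$ is commutative. For $\delta\in\Der\,C$, the map $u\mapsto[\sigma(\delta),u]$ is a derivation of the associative algebra $Z\simeq\K^n$, and so it is zero. The decomposition is thus a product of Lie algebras.
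\end{proof}

\section{The Hochschild homology of $B$}\label{sec:homology}

Let $R$ be a finite dimensional algebra and $M$ a bounded complex of finitely generated projective $R$-$R$-bimodules. For $q\geqslant1$, set
$$M^{(q)}=R\otimes_{R^e}(M\otimes_R\cdots\otimes_RM)\qquad(q\text{ factors}).$$
Let $t$ be the cyclic permutation of the factors, with the Koszul sign, and let $Z_q(R,M)$ be the cone of $1-t$ on $M^{(q)}$. We grade the dg algebras $\mathrm T_R(M)$ (the tensor algebra) and $R\ltimes M$ by giving weight one to $M$. A subscript $q$ denotes the part of weight $q$. The following facts are standard, compare \cite{Lo}.

\begin{lem}\label{lem:cyclic}
\begin{enumerate}[$a)$]
\item $\HH_i(\mathrm T_R(M))_q\simeq\Ho_iZ_q(R,M)$.
\item $\HH_i(R\ltimes M)_q\simeq\Ho_{i+1}Z_q(R,M[1])$.
\item Up to quasi-isomorphism, $Z_q(R,M)$ depends only on the isomorphism class of $M$ in the derived category. Also, $Z_q(R,M[2])\simeq Z_q(R,M)[2q]$.
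\item If $L$ and $L'$ are bounded complexes of finitely generated projective $R$-$R'$-bimodules and $R'$-$R$-bimodules, then $Z_q(R,L\otimes_{R'}L')\simeq Z_q(R',L'\otimes_RL)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\Sigma=\mathrm T_R(M)$, apply $-\Lt_{\Sigma^e}\Sigma$ to the exact sequence
$$0\longrightarrow\Sigma\otimes_RM\otimes_R\Sigma\longrightarrow\Sigma\otimes_R\Sigma\longrightarrow\Sigma\longrightarrow0.$$
In weight $q$, each of the first two terms gives $M^{(q)}$, and the map between them is $1-t$. This proves $a)$.

For $\Sigma=R\ltimes M$, use the normalised bar resolution relative to $R$, with terms $\Sigma\otimes_RM[1]^{\otimes_Rp}\otimes_R\Sigma$ for $p\geqslant0$. After applying $-\Lt_{\Sigma^e}\Sigma$, only $p=q$ and $p=q-1$ contribute in weight $q$. They give $M[1]^{(q)}$ and $M[1]^{(q)}[-1]$; the tensor products need not be derived, because a factor $M$ is present. The inner faces vanish since $M^2=0$, and the two outer faces give $1-t$. The total complex is therefore $Z_q(R,M[1])[-1]$, which proves $b)$.

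An isomorphism in the derived category is represented by a homotopy equivalence $f$, and $f^{(q)}$ is a quasi-isomorphism commuting with $t$. An even shift does not change the Koszul signs. This gives $c)$. For $d)$, moving the first factor $L$ to the end is an isomorphism $(L\otimes_{R'}L')^{(q)}\to(L'\otimes_RL)^{(q)}$ which commutes with $t$.
\end{proof}

Dualising the standard bimodule resolution of $\K\Delta$ gives a complex $U\simeq\Theta_{\K\Delta}[1]$ of projective bimodules in degrees $-1$ and $0$. The \emph{derived preprojective algebra} of $\Delta$ is $\Pi=\mathrm T_{\K\Delta}(U)$, see \cite{Ke}. It is the dg path algebra obtained from $\Delta$ by adding a reversed arrow $\alpha^*$ of degree $0$ for each arrow $\alpha$, and a loop $\ell_x$ of degree $-1$ at each vertex $x$, with
$$d\ell_x=e_x\sum_\alpha(\alpha\alpha^*-\alpha^*\alpha)e_x.$$
The $\alpha^*$ and the $\ell_x$ have weight one. The algebra $\Ho^0\Pi$ is the usual preprojective algebra.

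\begin{prop}\label{prop:homology}
The classes of the $e_x$ form a basis of $\HH_0(B)$. For $i\geqslant1$,
$$\HH_i(B)\simeq\bigoplus_{q\geqslant1}\HH_{i+1-2q}(\Pi)_q .$$
In particular, $\HH_1(B)\simeq\HH^1(\K\Delta)$.
\end{prop}

\begin{proof}
The part of weight zero of $\HH_*(B)$ is $\HH_*(C)$. As the quiver of $C$ has no oriented cycles, it lies in degree zero and has the $e_x$ as a basis. With $L,L'$ as in Corollary \ref{cor:factor}, there is a weight-preserving quasi-isomorphism $C\ltimes(L\otimes_{\K\Delta}L')\to B$. For $q\geqslant1$ and any $i$, Lemma \ref{lem:cyclic} then gives
\begin{align*}
\HH_i(B)_q&\simeq\Ho_{i+1}Z_q(C,L\otimes_{\K\Delta}L'[1])\simeq\Ho_{i+1}Z_q(\K\Delta,L'[1]\otimes_CL)\\
&\simeq\Ho_{i+1}Z_q(\K\Delta,U[2])\simeq\HH_{i+1-2q}(\Pi)_q .
\end{align*}
The last group vanishes when $i+1<2q$. So it does not contribute for $i=0$, and only $q=1$ contributes for $i=1$. Since $t=1$ on $U^{(1)}$, we have
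$$\HH_0(\Pi)_1=\Ho_0U^{(1)}\simeq\Ho^1(\Theta_{\K\Delta}\Lt_{(\K\Delta)^e}\K\Delta)\simeq\HH^1(\K\Delta).\qedhere$$
\end{proof}

\section{From homology to cohomology}

Represent $X$ by a complex of projective bimodules in degrees $-2,-1,0$, and let $\Gamma=\mathrm T_C(X)$. This dg algebra lies in nonpositive degrees, and $\Ho^0\Gamma=B$ by \ref{ss:ct}. By \cite[Theorem 4.8]{Ke}, $\Gamma$ is perfect over $\Gamma^e$ and $\RHom_{\Gamma^e}(\Gamma,\Gamma^e)\simeq\Gamma[-3]$. Extending scalars to $B^e$, we see that
$$P=B\Lt_\Gamma B\simeq\Gamma\Lt_{\Gamma^e}B^e$$
is a perfect complex of $B$-$B$-bimodules with $P^\vee\simeq P[-3]$. Let $\pi\colon P\to B$ be the multiplication.

The next lemma implies that $B^\vee[4]\simeq B$ modulo perfect complexes, an isomorphism due to Amiot and Oppermann \cite{AO}. We need the triangle itself in order to control low degrees.

\begin{lem}\label{lem:triangle}
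The morphism $\pi$ induces an isomorphism $\tau_{\geqslant-1}P\simeq B$, and there is a triangle
$$B^\vee\stackrel{\pi^\vee}{\longrightarrow}P^\vee\longrightarrow B[-3]\longrightarrow B^\vee[1].$$
\end{lem}

\begin{proof}
Apply $-\Lt_\Gamma B$ to the triangle $\tau_{\leqslant-1}\Gamma\to\Gamma\to B$. The first term obtained has cohomology in degrees $\leqslant-1$, so the resulting morphism $B\to P$ is bijective on $\Ho^i$ for $i\geqslant-1$. Its composition with $\pi$ is the identity. This proves the first statement.

Thus the fibre $N$ of $\pi$ has cohomology in degrees $\leqslant-2$, and $N^\vee$ has cohomology in degrees $\geqslant2$. Hence $\pi^\vee$ is bijective on $\Ho^i$ for $i\leqslant1$. For $i\geqslant2$, we have $\Ho^i(B^\vee)=\Ext^i_B(DB,B)=0$. So $\pi^\vee$ identifies $B^\vee$ with $\tau_{\leqslant1}P^\vee$, and its cone is
$\tau_{\geqslant2}P^\vee\simeq(\tau_{\geqslant-1}P)[-3]\simeq B[-3]$.
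\end{proof}

\begin{thm}\label{thm:duality}
We have $\HH^2(B)\simeq\HH_1(B)$, and $\HH^{i+4}(B)\simeq D\HH_i(B)$ for all $i\geqslant1$. Moreover, there is an exact sequence
$$0\longrightarrow\HH^3(B)\longrightarrow\HH_0(B)\stackrel{\gamma}{\longrightarrow}D\HH_0(B)\longrightarrow\HH^4(B)\longrightarrow0,$$
in which $\gamma(e_x)(e_y)=\dim e_xBe_y$.
\end{thm}

\begin{proof}
Applying $\Hom(-,B[i])$ to the triangle of Lemma \ref{lem:triangle} gives a long exact sequence
$$\cdots\to\HH^{i+3}(B)\to\Hom(P^\vee,B[i])\to\Hom(B^\vee,B[i])\to\HH^{i+4}(B)\to\cdots.$$
For every complex of bimodules $M$, there is a natural morphism $\kappa_M\colon M\Lt_{B^e}B\to\RHom_{B^e}(M^\vee,B)$, which is invertible if $M$ is perfect. Since the fibre of $\pi$ has cohomology in degrees $\leqslant-2$, we obtain
$$\Hom(P^\vee,B[i])\simeq\Ho^i(P\Lt_{B^e}B)\simeq\HH_{-i}(B)\qquad\text{for }i\geqslant-1.$$
Next, by \eqref{eq:dual}, there is a natural isomorphism
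\begin{equation}\label{eq:theta}
DB\Lt_BM^\vee\simeq\RHom_B(DB\Lt_BM,DB)
\end{equation}
whenever $DB\Lt_BM$ is perfect as a complex of right modules. For $M=B$, it reads $DB\Lt_BB^\vee\simeq B$. As $DB\Lt_B-$ is an autoequivalence of the derived category of bimodules, we get
$$\Hom(B^\vee,B[i])\simeq\HH^i(B,DB)\simeq D\HH_i(B)\qquad\text{for all }i.$$
Hochschild homology vanishes in negative degrees, so the long exact sequence yields all the assertions except the formula for $\gamma$.

By naturality of $\kappa$, the map $\gamma$ is $\Ho^0(\kappa_B)$. Let $e=e_x$ and $M=Be\otimes eB$, and let $m\colon M\to B$ be the multiplication. We identify $M^\vee$ with $M$ in the usual way. The class of $e$ in $\HH_0(B)$ is the image of $(e\otimes e)\otimes e\in M\otimes_{B^e}B$, and $\kappa_M$ sends this element to $m$. Hence $\gamma(e)$ is the composition
$$B^\vee\stackrel{m^\vee}{\longrightarrow}M^\vee=M\stackrel{m}{\longrightarrow}B.$$
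Now apply $DB\Lt_B-$. By \eqref{eq:theta}, $m^\vee$ becomes the map
$$B=\End_B(DB)\longrightarrow\Hom_B(D(eB)\otimes eB,DB)=\End_\K(D(eB))=D(eB)\otimes eB$$
which sends $1$ to the identity of $D(eB)$. This identity is $\sum_iu_i^*\otimes u_i$, where $(u_i)$ is a basis of $eB$ and $(u_i^*)$ the dual basis. Then $m$ sends it to the linear form $b\mapsto\sum_iu_i^*(u_ib)$, the trace of $b$ acting on $eB$. Its value at $e_y$ is $\dim eBe_y$.
\end{proof}

\begin{proof}[Proof of Theorem B\,$b)$--$d)$]
Statements $b)$ and $d)$ follow from Theorem \ref{thm:duality} and Proposition \ref{prop:homology}. The same results show that the dimensions of $\HH^3(B)$ and $\HH^4(B)$ equal the corank $r$ over $\K$ of the Cartan matrix of $B$.

For a complex of bimodules $M$, write $[M]$ for the map induced by $-\Lt M$ on Grothendieck groups tensored with $\K$. Both the projective and the simple $C$-modules form a basis of $K_0(C)$. With respect to these two bases, the matrix of $1+[E]$ is the Cartan matrix of $B$, so $r=\dim\ker(1+[E])$. For linear maps $f,g$ in opposite directions, the kernels of $1+fg$ and $1+gf$ are isomorphic. Hence Corollary \ref{cor:factor} gives
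$$r=\dim\ker(1+[\Theta_{\K\Delta}])=\dim\ker(1+[D\K\Delta]).$$
Let $G_\Delta$ be the Cartan matrix of $\K\Delta$. Since $[D\K\Delta]$ sends each projective to the corresponding injective, $r$ is the corank of $G_\Delta+G_\Delta^{\top}$. Multiplying by $G_\Delta^{-1}$ on the left and by its transpose on the right, we obtain $G_\Delta^{-1}+(G_\Delta^{-1})^{\top}=M_\Delta$. This proves $c)$.
\end{proof}

Since $\HH^1(\K\Delta)$ vanishes exactly when the components of $\Delta$ are trees \cite{Ha2}, we get the following consequence.

\begin{cor}
We have $\HH^2(B)=0$ if and only if every connected component of $\Delta$ is a tree.\qed
\end{cor}

\section{The dimensions in characteristic zero}

In this section $\K$ has characteristic zero. For a connected acyclic quiver with Coxeter transformation $\Phi$, and for $q\geqslant1$, put
$$\chi_q=\frac1q\sum_{i=1}^q\tr\Phi^{\gcd(i,q)}$$
and
$$w_q(z)=\begin{cases}
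-\chi_q\,z^{2\lfloor q/h\rfloor+1}&\text{in the Dynkin case,}\\
\chi_q+(1+z)\dim\Hom(P_0,\tau^{1-q}P_0)&\text{in the euclidean case,}\\
\chi_q+(1+z)\,\delta_{q,1}&\text{in the wild case.}
\end{cases}$$
Here $h$ is the Coxeter number, $P_0$ is the indecomposable projective at an extending vertex, and $\delta_{q,1}$ is the Kronecker symbol. For an arbitrary acyclic quiver $\Delta$, let $w_q^\Delta$ be the sum of the $w_q$ over its connected components.

\begin{thm}\label{thm:series}
If $\K$ has characteristic zero, then
$$\sum_{j\geqslant5}\dim\HH^j(B)\,z^j=(1+z)\sum_{q\geqslant1}z^{2q+3}\,w^\Delta_q(z).$$
\end{thm}

What remains is to compute $\HH_*(\Pi)$. Closely related computations appear in \cite{CBEG,EG} for non-Dynkin quivers, and in \cite{EL,LU} for Dynkin quivers. We give an argument which keeps track of the weight, following the Euler characteristic method of \cite{EG,EE}.

We may assume that $\Delta$ is connected. Let $W_q$ be the subcomplex of $t$-invariants of $U^{(q)}$. In characteristic zero, Lemma \ref{lem:cyclic}\,$a)$ gives
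\begin{equation}\label{eq:W}
\HH_i(\Pi)_q\simeq\Ho_iW_q\oplus\Ho_{i-1}W_q .
\end{equation}
By Theorem B\,$d)$, it suffices to show that $\sum_i\dim\Ho_iW_q\,z^i=w_q(z)$. Let $S$ be the subalgebra of $\K\Delta$ spanned by the vertices.

\begin{lem}\label{lem:euler}
The Euler characteristic of $W_q$ is $\chi_q$.
\end{lem}

\begin{proof}
It is the average of the supertraces of $t,t^2,\dots,t^q$ on $U^{(q)}$. As a graded bimodule, $U=\K\Delta\otimes_SY_0\otimes_S\K\Delta$ for a graded $S$-$S$-bimodule $Y_0$. Let $Y=Y_0\otimes_S\K\Delta$, and choose a homogeneous basis of each $e_xYe_y$. The closed words of length $q$ in these basis elements form a basis of $U^{(q)}$, which $t$ permutes up to sign.

Let $d=\gcd(i,q)$ and $s=q/d$. The words fixed up to sign by $t^i$ are the powers $u^s$ of the closed words $u$ of length $d$. If $u$ has degree $|u|$, then $u^s$ contributes $(-1)^{s|u|}(-1)^{(s-1)|u|}=(-1)^{|u|}$. So the supertrace of $t^i$ is $\tr J^d$, where $J_{xy}$ is the Euler characteristic of $e_xYe_y$. The matrix $J$ is conjugate to that of $-\otimes_{\K\Delta}U=\tau^{-1}$ on the Grothendieck group. Thus $\tr J^d=\tr\Phi^{-d}$, and this equals $\tr\Phi^d$ because $\Phi$ preserves the nondegenerate Euler form.
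\end{proof}

Let $\Lambda=\Ho^0\Pi$, and let $V$ be the span of the arrows $\alpha$ and $\alpha^*$. The standard resolution of the dg path algebra $\Pi$ shows that $\Lambda\Lt_\Pi\Lambda$ is represented by the usual complex
$$Q\colon\quad\Lambda\otimes_S\Lambda\longrightarrow\Lambda\otimes_SV\otimes_S\Lambda\longrightarrow\Lambda\otimes_S\Lambda .$$
The generators of its left term correspond to the loops $\ell_x$. For a $\Lambda$-$\Lambda$-bimodule $M$, we therefore have $\HH_p(\Pi,M)=\Ho_p(Q\otimes_{\Lambda^e}M)$. This is zero for $p>2$, is $M/[\Lambda,M]$ for $p=0$, and for $p=2$ is the centre $\{m\in M\mid am=ma\text{ for all }a\in\Lambda\}$, with the weight raised by one.

\begin{proof}[Proof of Theorem \ref{thm:series}]
Assume first that $\Delta$ is not Dynkin. Then each $\tau^{-q}\K\Delta$ is a module, so $\Pi\to\Lambda$ is a quasi-isomorphism. By \eqref{eq:W}, $W_q$ has homology only in degrees $0$ and $1$, and $\Ho_1W_q\simeq\HH_2(\Pi)_q$ is the part of weight $q-1$ of the centre of $\Lambda$. In the wild case, the centre is $\K$ \cite[Theorem 8.4.1]{CBEG}. In the euclidean case, multiplication by the idempotent $e_0$ of an extending vertex maps it isomorphically onto $e_0\Lambda e_0$ \cite{CBH}, whose part of weight $q-1$ is $\Hom(P_0,\tau^{1-q}P_0)$. Lemma \ref{lem:euler} now gives the formula.

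Assume next that $\Delta$ is Dynkin. We grade $\Pi$ by \emph{length}, giving length $1$ to $\alpha$ and $\alpha^*$ and length $2$ to $\ell_x$. As $\Delta$ is a tree, a closed path of weight $q$ has length $2q$. So $\HH_*(\Pi)_q$ is the part of length $2q$ of $\HH_*(\Pi)$. We use the following facts, all of which are recalled in \cite[sections 2--4]{EE}. They are stated there over $\mathbb C$, and hold over $\K$ because $\Lambda$ is defined over $\mathbb Q$.
\begin{itemize}
\item The algebra $\Lambda$ is self-injective and lies in lengths $0,\dots,h-2$.
\item We have $\Ho_0Q=\Lambda$ and $\Ho_1Q=0$. The bimodule $\mathcal N=\Ho_2Q$ is $D\Lambda$, shifted so as to lie in lengths $h,\dots,2h-2$. Up to a shift, $\mathcal N\otimes_\Lambda\mathcal N\simeq\Lambda$.
\item The space $\Lambda/[\Lambda,\Lambda]$ lies in length zero; this is due to \cite{MOV}.
\end{itemize}

Filtering $\Pi$ by its truncations gives a spectral sequence of bimodules
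$$\Ho_p(Q\otimes_\Lambda\Ho_j\Pi)\Longrightarrow\Ho_{p+j}(\Lambda\Lt_\Pi\Pi).$$
As $\mathcal N$ is projective on each side, the only nonzero terms are $\Ho_j\Pi$ for $p=0$ and $\mathcal N\otimes_\Lambda\Ho_j\Pi$ for $p=2$. The abutment is $\Lambda$, in degree zero. Hence the differentials $\mathcal N\otimes_\Lambda\Ho_j\Pi\to\Ho_{j+1}\Pi$ are isomorphisms; compare \cite{He}. So $\Ho_j\Pi$ is $\Lambda$ for $j$ even and $D\Lambda$ for $j$ odd, shifted so as to lie in lengths $jh,\dots,jh+h-2$.

Consider now the spectral sequence $\HH_p(\Pi,\Ho_j\Pi)\Rightarrow\HH_{p+j}(\Pi)$, where $0\leqslant p\leqslant2$. The term $(p,j)$ lies in lengths $jh+p,\dots,jh+p+h-2$. If $j$ is even, the term $(0,j)$ is a shift of $\Lambda/[\Lambda,\Lambda]$, so it lies in length $jh$ only. If $j$ is odd, the term $(2,j)$ is a shift of the centre $D(\Lambda/[\Lambda,\Lambda])$ of $D\Lambda$, so it lies in length $(j+1)h$ only. Let $l=\lfloor q/h\rfloor$.

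If $h$ does not divide $q$, then only the terms $(1,2l)$, $(2,2l)$, $(0,2l+1)$ and $(1,2l+1)$ can contribute in length $2q$. Thus $\HH_*(\Pi)_q$ lies in degrees $2l+1$ and $2l+2$. By \eqref{eq:W}, the homology of $W_q$ lies in degree $2l+1$, and it has dimension $-\chi_q$ by Lemma \ref{lem:euler}.

If $h$ divides $q$, then only $(0,2l)$ and $(2,2l-1)$ can contribute. In the same way, the homology of $W_q$ lies in degree $2l$ and has dimension $\chi_q$. But $\Phi$ is an integral matrix of order $h$, so $\tr\Phi^i$ depends only on $\gcd(i,h)$. Hence $\chi_q$ is the average of the traces of the powers of $\Phi$, that is, the dimension of the fixed space of $\Phi$, which is zero. Thus $W_q$ is acyclic and $w_q=0$, as required.
\end{proof}

\section{Examples}

We first show that there is no restriction on $\Delta$.

\begin{prop}\label{prop:all}
For every finite acyclic quiver $\Delta$, there is a connected tilted algebra $C$ such that $\End_C(E)$ is Morita equivalent to $\K\Delta$.
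\end{prop}

\begin{proof}
If $\Delta$ is empty, take $C=\K$. Otherwise, let $R=\K\Delta$, $m=\dim R$ and
$$C=\begin{pmatrix}\K&R&0\\0&R&DR\\0&0&\K\end{pmatrix},$$
with diagonal idempotents $e_a,f,e_b$. Writing modules as rows, we have $e_aC=(\K,R,0)$ and $fC=(0,R,DR)$. The module $S_b=(0,0,\K)$ is simple projective, with injective envelope $I_b=(0,R,\K)$. We view $R$ as the $C$-module $(0,R,0)$.

Both $R$ and $I_b$ are quotients of $fC$ by a sum of copies of $S_b$. So $T'=e_aC\oplus R\oplus I_b$ has projective dimension at most one, and $\Ext^1_C(T',Y)=0$ whenever $Ye_b=0$ or $Y$ is injective. Counting summands, we see that $T'$ is a tilting module. Its endomorphism algebra is
$$\begin{pmatrix}\K&R&R\\0&R&R\\0&0&\K\end{pmatrix},$$
the path algebra of the quiver obtained from $\Delta$ by adding a source and a sink, each joined by one arrow to every vertex of $\Delta$. Thus $C$ is tilted.

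By \cite[Proposition 4.1]{SS}, $E\simeq\tau_C^{-1}\Omega^{-1}C$ as a right module, where $\tau_C$ is the Auslander-Reiten translation of $\mathsf{mod}\,C$. Since $\Hom_C(E,C)=0$, the algebra $A$ is then the endomorphism algebra of $\Omega^{-1}C$ modulo injectives. We have $\Omega^{-1}S_b=R$. A basis of $R=\Hom_C(fC,I_b)$ containing $1$ defines an injective envelope $fC\to I_b^m$, with cokernel $R^{m-1}$. Finally, $\Omega^{-1}(e_aC)$ is injective, because $e_aC$ is a module over the hereditary algebra $C/Ce_bC$, whose injective modules are injective over $C$.

Now $\Hom_C(R,I_b)=0$. Every other indecomposable injective $I$ is generated by $Ie_a$, so $\Hom_C(I,R)=0$. Hence no nonzero endomorphism of $R^m$ factors through an injective, and $A\simeq\End_R(R^m)$.
\end{proof}

Let $\K$ have characteristic zero, and consider a component of $\Delta$ of type $\mathbb A_{r-2}$. Then $h=r-1$, and $\chi_q=-1$ whenever $h$ does not divide $q$. This component contributes one dimension to $\HH^j(B)$ for every $j\geqslant1$ not congruent to $2,3,4$ or $5$ modulo $2r$, and nothing in the other positive degrees. This is the series $f_r$ of \cite{La}. Moreover $\det M_{\mathbb A_{r-2}}=r-1$, so Theorem B\,$c)$ accounts for the additional classes of degrees $3$ and $4$ found there when the characteristic divides $r-1$.

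Finally, apply Proposition \ref{prop:all} to the quiver $\Delta$ with two vertices and three parallel arrows, again in characteristic zero. The resulting cluster-tilted algebra has four simple modules. Here $n=1$, $\dim\HH^1(\K\Delta)=8$ and $\det M_\Delta=-5$. The traces of $\Phi,\Phi^2,\Phi^3$ are $7,47,322$, so that $w_1=8+z$, $w_2=27$ and $w_3=112$. Hence $\HH^1(B)\simeq\HH^1(C)\times\K$, and the next dimensions are
$$\begin{array}{c|ccccccccc}
j&2&3&4&5&6&7&8&9&10\\\hline
\dim\HH^j(B)&8&0&0&8&9&28&27&112&112
\end{array}$$

\end{document}
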